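# Semisimple Hopf algebras acting on division algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a semisimple Hopf algebra over an algebraically closed field acts inner faithfully on a division algebra finite-dimensional over its center if and only if it is group-theoretical. We also determine the possible degrees. This answers the semisimple case of a question of Cuadra and Etingof. We show that every inner faithful semisimple Hopf action on an arbitrary division algebra is Hopf–Galois, answering a question of Cuadra, Etingof and Walton. We deduce a degree bound proposed by Etingof and Walton, and we disprove a conjecture of Artamonov on quantum tori. In contrast, every finite-dimensional Hopf algebra acts faithfully on a free skew field.

## 1. Introduction

Throughout, $k$ is an algebraically closed field, algebras are $k$-algebras, and $H$ is a Hopf algebra of finite dimension $n$. We call $H$ *semisimple* if both $H$ and $H^*$ are semisimple algebras. In characteristic zero either condition implies the other.

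A *central division algebra of degree $d$* is a division algebra of dimension $d^2$ over its center. An action of $H$ on an algebra is *inner faithful* if no nonzero Hopf ideal acts by zero. The algebra is *$H$-simple* if it has no nonzero proper $H$-stable ideal.

A faithful grading of a division algebra by a finite group $G$ is an inner faithful action of $k^G$. Aljadeff, Haile and Karasik [AHK] described such gradings on central division algebras, and determined which graded-simple algebras have a division algebra form. This is the first case of the following problems.

1. Which finite-dimensional Hopf algebras act inner faithfully on a central division algebra? On one of a given degree? This is [CE, Question 1.1], where it is noted that the answer is unknown even for semisimple $H$.
2. Is every inner faithful action of a semisimple Hopf algebra on a division algebra Hopf–Galois? This is [CEW, Question 3.5].
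3. If a semisimple $H$ acts inner faithfully on a domain of PI degree $d$, do its simple comodules have dimension at most $d^2$? This is [EW1, Question 5.9].
4. Does every finite-dimensional Hopf algebra act inner faithfully on a quantum torus? This is Artamonov's conjecture [Ar, Conjecture 0.1], as stated in [CE, §1]. It is noted there that even the existence of such an action on some division algebra is unknown.

**Previous results.** Semisimple Hopf actions factor through groups on fields [EW1], on central division algebras of degree prime to $n!$ [CEW], and on quantum tori satisfying a similar coprimality condition [EW2]. In characteristic zero, Cuadra and Etingof [CE] solved Problem 1 for $k^G$, Problem 2 for $kG$, and Problem 3 for Hopf–Galois actions. Actions on central division algebras were constructed for twists of group algebras by Cuadra, Etingof and Zhang [CE, §5], and for many pointed Hopf algebras by Etingof and Negron [EN]. Li and Zhu [LZ] recently proved, in characteristic zero, that $A\#H$ is prime for homogeneous inner faithful semisimple actions on noetherian PI Artin–Schelter regular algebras $A$. This is another case of Problem 2. To our knowledge, no Hopf algebra had been shown to have no inner faithful action on a central division algebra.

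**New results.** A fusion category is *pointed* if its simple objects are invertible. A semisimple $H$ is *group-theoretical* if $\operatorname{Rep}H$ has an indecomposable semisimple module category whose dual category is pointed [ENO].

**Theorem A.** *For semisimple $H$ the following are equivalent.*

1. *$H$ acts inner faithfully on a PI domain.*
2. *$H$ acts inner faithfully on a central division algebra.*
3. *$H$ acts faithfully on a central division algebra of degree $n$.*
4. *$H$ is group-theoretical.*

The next theorem needs no finiteness over the center.

**Theorem B.** *Let $H$ be semisimple and act on a division algebra $D$. Then every central idempotent of $D\#H$ lies in $H$. If the action is inner faithful, then it is faithful, $D\#H$ is simple, and $D/D^H$ is $H^*$-Galois.*

*If $H$ acts inner faithfully on a right Ore domain $A$, then $A\#H$ is prime and acts faithfully on $A$.*

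Let $B$ be a finite-dimensional $H$-module algebra and $K\supseteq k$ a field. A *$K$-form* of $B$ is a $K$-algebra $A$ with a $K$-linear $H$-action such that $A\otimes_KK'\cong B\otimes_kK'$ as $H$-module algebras over some field $K'\supseteq K$. It is a *division form* if $A$ is a division algebra.

In §§5–6 we attach the following data to each of the finitely many module categories with pointed dual:

- an $H$-module algebra $B$, called a *basic model*;
- a finite group $L$ acting transitively on a set $I$ of size $r$, with stabilizers of square order $w^2$;
- an extension $1\to (k^\times)^I\to N\to L\to 1$.

Let $S\le L$, and let $\lambda\in\mathbb Z^I$ be $S$-invariant. The character $\lambda$ of $(k^\times)^I$ sends the extension class to a class in $H^2(S,k^\times)$. Let $m(S,\lambda)$ be the greatest common divisor of the dimensions of the projective representations of $S$ with this class. For an integer $q\ge1$ consider the condition

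$$
qrw\ \Big|\ [L:S]\;m(S,\lambda)\prod_{i\in I}\frac{q}{\gcd(q,\lambda_i)}
\quad\text{for all such }(S,\lambda)\text{ with }\sum_i\lambda_i=1. \tag{$*$}
$$

This is a finite check, since only $\lambda$ modulo $q|L|$ matters.

**Theorem C.** *Let $H$ be semisimple.*

*(a) A finite-dimensional $H$-simple algebra with inner faithful action has a division form if and only if it is isomorphic to $M_q(B)$, where $B$ is a basic model and $q$ satisfies $(*)$. These forms have degree $qrw$. Every central division algebra with an inner faithful $H$-action is such a form.*

*(b) Condition $(*)$ holds whenever $w$ divides $q$.*

*(c) If $H$ acts inner faithfully on a domain of PI degree $d$, then the dimension of every simple $H$-comodule divides $d^2$.*

Over algebraically closed ground fields, part (a) extends the classification of division forms in [AHK, Theorem 1.12] from gradings to all semisimple Hopf actions. For gradings, $qrw$ is the degree given in [AHK, Theorem 1.5(7)].

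**Theorem D.** *A semisimple Hopf algebra acting inner faithfully on a quantum torus or a quantum polynomial algebra, with arbitrary parameters, is group-theoretical.*

In characteristic zero, Nikshych [Ni] constructed semisimple Hopf algebras of dimension $4p^2$, for every odd prime $p$, that are not group-theoretical. So there is a Hopf algebra of dimension $36$ that acts inner faithfully on no PI domain and on no quantum torus. In particular, Artamonov's conjecture is false. The weaker question in Problem 4 has a positive answer.

**Theorem E.** *Every finite-dimensional Hopf algebra, semisimple or not, acts faithfully on a free skew field.*

We do not classify the nonsemisimple Hopf algebras that act on central division algebras. That part of Problem 1 remains open.

**Method.** By rigidity, a central division algebra $D$ with a semisimple Hopf action is a form of an algebra $B$ defined over $k$. (Rigidity is used in a related way for fields in [EW1].) Since $D$ has no nontrivial left ideals, $B$ has no nontrivial left ideals stable under its $H$-linear automorphisms. This supplies so many automorphisms that they account for all simple $B$-bimodules in $\operatorname{Rep}H$. The category of these bimodules is therefore pointed.

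## 2. Results we quote

In §§2–7, $H$ is semisimple and $\mathcal C=\operatorname{Rep}H$. For an algebra $B$ in $\mathcal C$, write $\mathcal C_B$ for the category of right $B$-modules in $\mathcal C$, and $\mathcal E(B)$ for the category of $B$-bimodules in $\mathcal C$.

**(F1)** The antipode satisfies $\mathsf S^2=\mathrm{id}$, and $n\ne0$ in $k$. The integral $\Lambda\in H$ with $\varepsilon(\Lambda)=1$ is $1/n$ times the regular character of $H^*$ [LR, EG]. Hence its iterated coproducts are invariant under cyclic permutations.

**(F2)** If $A$ is a semisimple Artinian $H$-module algebra, then $A\#H$ is semisimple Artinian [Mo, Theorem 7.4.2]. For a division algebra $D$, the extension $D/D^H$ is $H^*$-Galois if and only if $D\#H$ is simple [Mo, Theorem 8.3.7].

**(F3)** An action on a right Ore domain extends to its division ring of fractions [SV, Theorem 2.2]. By Posner's theorem, a PI domain is Ore, and its ring of fractions is a central division algebra whose degree is the PI degree.

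**(F4)** A central division algebra $D$ with an $H$-action is finite-dimensional over the field $Z(D)\cap D^H$ [E, §§2–3].

**(F5)** A finite-dimensional $H$-simple algebra is semisimple [Sk, Theorem 5.2].

**(F6)** If $X$ is a nonzero object of an indecomposable semisimple $\mathcal C$-module category $\mathcal M$, there is an algebra $B=\underline{\operatorname{End}}(X)$ in $\mathcal C$ and an equivalence $\mathcal M\simeq\mathcal C_B$ sending $X$ to $B$. The dual category of $\mathcal C_B$ is $\mathcal E(B)$, up to reversing the tensor product. Its unit is simple exactly when the module category is indecomposable. See [O1] and [EGNO, Chapter 7].

**(F7)** Every bi-ideal of a finite-dimensional Hopf algebra is a Hopf ideal [Nic].

## 3. Rigidity and division forms

**Lemma 3.1.** *Let $B$ be a finite-dimensional semisimple $H$-module algebra. Then $\mathcal C_B$ and $\mathcal E(B)$ are semisimple. Every $H$-linear derivation of $B$ is the commutator with an element of $B^H$. Every $H$-linear Hochschild $2$-cocycle $B\otimes B\to B$ is the coboundary of an $H$-linear map.*

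*Proof.* Let $f$ be a $B$-bimodule map between objects of $\mathcal E(B)$. The map $\tilde f(x)=\Lambda_1\cdot f(\mathsf S\Lambda_2\cdot x)$ is $H$-linear, and

$$\tilde f(xb)=\big(\Lambda_1\cdot f(\mathsf S\Lambda_4\cdot x)\big)\big(\Lambda_2\mathsf S\Lambda_3\cdot b\big)=\tilde f(x)b.$$

By (F1) we also have

$$
\begin{aligned}
\tilde f(bx)&=\big(\Lambda_1\mathsf S\Lambda_4\cdot b\big)\big(\Lambda_2\cdot f(\mathsf S\Lambda_3\cdot x)\big)\\
&=\big(\Lambda_2\mathsf S\Lambda_1\cdot b\big)\big(\Lambda_3\cdot f(\mathsf S\Lambda_4\cdot x)\big)=b\tilde f(x).
\end{aligned}
$$

If $f$ is a projection onto a subobject, so is $\tilde f$. Hence $\mathcal E(B)$ is semisimple. The first computation proves the same for $\mathcal C_B$.

In particular, the multiplication $B\otimes B\to B$ splits in $\mathcal E(B)$. This gives an $H$-invariant element $\sum e'\otimes e''$ with $\sum e'e''=1$ and $\sum be'\otimes e''=\sum e'\otimes e''b$ for all $b$.

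For an $H$-linear derivation $\delta$, the element $u=\sum e'\delta(e'')$ is invariant and $\delta(b)=bu-ub$. For an $H$-linear $2$-cocycle $f$, the map $g(a)=\sum e'f(e'',a)$ is $H$-linear and $f(a,b)=ag(b)-g(ab)+g(a)b$. ∎

Let $\Gamma=\Gamma(B)$ be the group scheme of $H$-linear algebra automorphisms of $B$.

**Proposition 3.2.**

*(a) If $B$ is finite-dimensional and semisimple, then $\Gamma$ is smooth, and its identity component $\Gamma^\circ$ consists of the conjugations by units of $B^H$. Every $K$-form of $B$ becomes isomorphic to $B$ over the separable closure $K_s$.*

*(b) Let $H$ act on a central division algebra $D$, and put $K=Z(D)\cap D^H$. Then $D$ is a $K$-form of a finite-dimensional $H$-simple $k$-algebra $B$.*

*Proof.* (a) By Lemma 3.1, $\operatorname{Lie}\Gamma=B^H/(B^H\cap Z(B))$. The connected subgroup of conjugations by $(B^H)^\times$ has this same dimension. This proves the first assertion. The $K$-scheme of isomorphisms between a form and $B\otimes K$ becomes isomorphic to $\Gamma$ over a field extension. It is therefore smooth and nonempty, so it has a $K_s$-point.

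(b) By (F4), $[D:K]$ is finite. Consider the algebra of operators on $D$ generated by $H$ and by the left and right multiplications. It acts irreducibly, with commutant $K$, so by density it equals $\operatorname{End}_K(D)$. Hence, for $\Omega=\overline K$, the algebra $D_\Omega=D\otimes_K\Omega$ is $H$-simple. It is semisimple by (F5), applied over $\Omega$.

As an $H$-module, $D_\Omega\cong V\otimes\Omega$ for some $V\in\mathcal C$. Let $\mathcal X$ be the affine $k$-scheme of $H$-linear associative products on $V$, and let $\mu\in\mathcal X(\Omega)$ be the product of $D_\Omega$. The tangent space at $\mu$ is the space of $H$-linear Hochschild $2$-cocycles. By Lemma 3.1 over $\Omega$, the differential of the orbit map of $\operatorname{Aut}_H(V)_\Omega$ is onto this space. So $\mathcal X_\Omega$ is smooth along the orbit of $\mu$, and this orbit is open.

Since $k$ is algebraically closed, $\mathcal X(k)$ is dense in $\mathcal X_\Omega$. The orbit therefore contains a $k$-point, which defines an algebra $B$ with $B\otimes\Omega\cong D_\Omega$. The unit is the unique solution of a linear system over $k$, so it lies in $B$. Finally, $B$ is $H$-simple because $D_\Omega$ is. ∎

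A *$(\Gamma,B)$-module* is a finite-dimensional rational $\Gamma$-module with a left $B$-module structure satisfying $\gamma(bx)=\gamma(b)\gamma(x)$. The next criterion is in the spirit of Merkurjev's computation of maximal indices [Me].

**Proposition 3.3.** *A finite-dimensional semisimple $H$-module algebra $B$ has a division form if and only if $\dim B$ divides the dimension of every $(\Gamma,B)$-module.*

*Proof.* Let $D$ be a division form over $K$. By Proposition 3.2(a), $D$ is the twist of $B$ by a continuous cocycle $\operatorname{Gal}(K_s/K)\to\Gamma(K_s)$. Twisting a $(\Gamma,B)$-module $X$ by the same cocycle gives a $D$-module of $K$-dimension $\dim X$. This module is free, so $\dim B$ divides $\dim X$.

For the converse, let $\Gamma$ act on $V=\operatorname{End}_k(B)$ by composition on the left. Regard $k(V)\otimes B$ as the algebra of rational maps from $V$ to $B$, and put

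$$K=k(V)^{\Gamma(k)},\qquad A=(k(V)\otimes B)^{\Gamma(k)}.$$

As $b$ runs through a basis of $B$, the invariant maps $v\mapsto v(b)$ form a $k(V)$-basis of $k(V)\otimes B$. Hence $k(V)\otimes_KA=k(V)\otimes B$, and $A$ is a $K$-form of $B$.

Let $\mathfrak a$ be a left ideal of $A$, and put $M=k(V)\mathfrak a\cap(k[V]\otimes B)$. This is a finitely generated $k[V]$-module of rank $\dim_K\mathfrak a$, with a commuting $B$-action and a compatible rational $\Gamma$-action. Regard $k$ as the residue field at the origin of $V$. The Koszul complex shows that each $\operatorname{Tor}^{k[V]}_j(k,M)$ is a $(\Gamma,B)$-module. A finite free resolution of $M$ over the local ring at the origin gives

$$\dim_K\mathfrak a=\sum_j(-1)^j\dim\operatorname{Tor}^{k[V]}_j(k,M).$$

By hypothesis this is divisible by $\dim B=\dim_KA$. So $\mathfrak a$ is $0$ or $A$, and $A$ is a division algebra. ∎

## 4. Proof of Theorem B

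For connected graded algebras, Li and Zhu use the grading to place the central idempotents of the smash product in $H$ [LZ, Lemma 4.6]. Here rigidity takes the place of the grading.

**Central idempotents.** Put $Q=D^H$. By (F2), $D\#H$ is semisimple Artinian. It has $D$ as a simple module, whose endomorphisms are the right multiplications by $Q$. So $D$ is finite-dimensional as a right $Q$-space.

The centralizer $D'$ of $Q$ in $D$ is a division algebra. It is $H$-stable, because $H$ acts by $Q$-bimodule maps. The ring $D'\otimes_{Z(Q)}Q$ is simple, so multiplication embeds it in $D$. Hence $[D':Z(Q)]$ is finite, and $D'$ is a central division algebra.

Let $e=\sum d_i\#h_i$ be a central idempotent of $D\#H$, where $(h_i)$ is a basis of $H$. Since $e$ commutes with $Q$, every $d_i$ lies in $D'$. By Proposition 3.2(b) we may identify $D'\otimes_K\Omega=B\otimes_k\Omega$, where $K=Z(D')\cap Q$, $\Omega=\overline K$, and $B$ is semisimple and finite-dimensional over $k$.

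Then $e$ is a central idempotent of $(B\#H)\otimes\Omega$. The center of $B\#H$ is a product of copies of $k$, so $e\in B\#H$. Thus each $d_i$ lies in $B\cap D'$. This intersection is a finite-dimensional domain over $k$, so it equals $k$. Hence $e\in H$.

**The Galois property.** The annihilator of $D$ in $D\#H$ is generated by a central idempotent $e$. It therefore equals $D\otimes J$, where $J=He$ is the annihilator of $D$ in $H$. Since $D\otimes J$ is a right ideal,

$$\sum (h_1\cdot a)\otimes h_2\in D\otimes J\qquad(h\in J,\ a\in D).$$

The algebra $H/J$ embeds in $\operatorname{End}_k(D)$, so this says that $\Delta(J)\subseteq J\otimes H+H\otimes J$. Also $\varepsilon(J)=0$, since $J\cdot1=0$. By (F7), $J$ is a Hopf ideal.

If the action is inner faithful, then $J=0$. The semisimple ring $D\#H$ then has a faithful simple module, so it is simple. By (F2), $D/D^H$ is Galois.

**Ore domains.** Extend the action from $A$ to its division ring of fractions $D$. Let $\mathfrak a$ be a nonzero ideal of $A\#H$. Since $D\#H=HD$, the subspace $\mathfrak aD$ is a right ideal of $D\#H$, and it is finite-dimensional as a right $D$-space. Left multiplication by a nonzero element of $A$ is injective on $\mathfrak aD$, hence bijective. So $\mathfrak aD$ is a two-sided ideal, and it contains $1$.

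Clearing denominators gives $\mathfrak a\cap A\neq0$. As $A$ is a domain, it follows that $A\#H$ is prime and that the annihilator of $A$ is zero. ∎

## 5. Models

Let $B$ be a finite-dimensional $H$-simple algebra. It is semisimple by (F5). For $\gamma\in\Gamma$, let $B_\gamma\in\mathcal E(B)$ be $B$ with its right action changed to $x*b=x\gamma(b)$.

These objects are simple. They are invertible, since $B_\gamma\otimes_BB_\delta\cong B_{\gamma\delta}$. A morphism $B_\gamma\to B_\delta$ is right multiplication by an element $u\in B^H$ with $\gamma(b)u=u\delta(b)$ for all $b$. So $B_\gamma\cong B_\delta$ exactly when $\gamma\in\Gamma^\circ\delta$. For $V\in\mathcal C$ we have

$$\operatorname{Hom}_{\mathcal E(B)}(B\otimes V\otimes B,\,B_\gamma)=\operatorname{Hom}_H(V,B). \tag{5.1}$$

Let $\theta_\gamma:B\otimes B\to B_\gamma$ be the morphism $a\otimes b\mapsto a\gamma(b)$.

**Proposition 5.1.** *The following are equivalent.*

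1. *$H$ acts faithfully on $B$, and the only $\Gamma$-stable left ideals are $0$ and $B$.*
2. *$H$ acts faithfully on $B$, and $\bigcap_\gamma\ker\theta_\gamma=0$.*
3. *Every simple object of $\mathcal E(B)$ is isomorphic to some $B_\gamma$.*

*Proof.* (1)⇒(2). By Burnside's theorem,

$$\text{the left multiplications and }\Gamma\text{ generate }\operatorname{End}_k(B). \tag{5.2}$$

The subspace $\bigcap\ker\theta_\gamma$ is stable under these operators acting on the first tensor factor. For $\delta\in\Gamma$ this follows from $\theta_\gamma\circ(\delta\otimes1)=\delta\circ\theta_{\delta^{-1}\gamma}$. So the subspace has the form $B\otimes W$. Applying $\theta_1$ to $1\otimes W$ gives $W=0$.

(2)⇒(1). Suppose $\mathfrak a$ is a nonzero proper $\Gamma$-stable left ideal. Its right annihilator is $\Gamma$-stable, and it is nonzero because $B$ is semisimple. Choose nonzero $a\in\mathfrak a$ and nonzero $b$ in this annihilator. Then $\theta_\gamma(a\otimes b)=0$ for all $\gamma$, a contradiction.

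(2)⇒(3). The object $B\otimes B$ embeds in a finite direct sum of objects $B_\gamma$, so it is itself such a sum. Hence so is

$$B\otimes B\otimes B=(B\otimes B)\otimes_B(B\otimes B).$$

A simple object $X$ of $\mathcal E(B)$ is a quotient of $B\otimes V\otimes B$, for any simple $H$-submodule $V\subseteq X$. By faithfulness, $V$ is a direct summand of $B$. So $X$ is a quotient of $B\otimes B\otimes B$, and $X\cong B_\gamma$ for some $\gamma$.

(3)⇒(2). For simple $V\in\mathcal C$, the object $B\otimes V\otimes B$ maps onto some $B_\gamma$. By (5.1), $V$ occurs in $B$. So the action is faithful.

Every morphism $B\otimes B\to B_\gamma$ has the form $a\otimes b\mapsto au\gamma(b)$ with $u\in B^H$. If $u$ is a unit, this map has the same kernel as $\theta_{\operatorname{Ad}(u)\gamma}$. The units span $B^H$, so $\bigcap\ker\theta_\gamma$ is killed by every morphism to a simple object. It is zero because $\mathcal E(B)$ is semisimple. ∎

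**Definition.** A *model* is a finite-dimensional $H$-simple algebra satisfying these conditions. It is *basic* if $B^H$ is commutative.

**Corollary 5.2.** *Let $B$ be a finite-dimensional $H$-simple algebra with inner faithful action. If $B$ has a division form, then $B$ is a model.*

*Proof.* The algebra $B$ and its forms have the same annihilator in $H$, so the action is faithful by Theorem B. A $\Gamma$-stable left ideal is a $(\Gamma,B)$-module, so it is $0$ or $B$ by Proposition 3.3. ∎

**Proposition 5.3.**

*(a) The models are exactly the algebras $M_q(B)$, where $B$ is a basic model and $H$ acts entrywise. Moreover $\Gamma(M_q(B))=\Gamma(M_q(B))^\circ\,\Gamma(B)$.*

*(b) The basic models are exactly the algebras $\underline{\operatorname{End}}(X_1\oplus\dots\oplus X_r)$, where $X_1,\dots,X_r$ are the simple objects of an indecomposable semisimple $\mathcal C$-module category with pointed dual.*

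*In particular, $H$ has a model if and only if it is group-theoretical.*

*Proof.* (a) Let $B'$ be a model. The algebra $B'^H=\operatorname{End}_{\mathcal C_{B'}}(B')$ is semisimple. By condition (1), $\Gamma(B')$ fixes no idempotent other than $0$ and $1$, so it permutes the simple factors of $B'^H$ transitively. Hence $B'^H\cong M_q(k)\otimes k^r$. The centralizer $B$ of $M_q(k)$ is $H$-stable, and $B'=M_q(B)$ with $B^H=k^r$.

Now let $B$ be any finite-dimensional $H$-simple algebra with $B^H=k^r$. Apply the Skolem–Noether theorem in each factor of $M_q(k)\otimes k^r$. It shows that any $H$-linear automorphism of $M_q(B)$ fixes $M_q(k)$ pointwise after composing with conjugation by an invariant unit. This gives the stated factorization of $\Gamma(M_q(B))$. The equivalence $\mathcal E(B)\to\mathcal E(M_q(B))$, $X\mapsto M_q(X)$, sends $B_\gamma$ to $M_q(B)_\gamma$. So condition (3) holds for $B$ if and only if it holds for $M_q(B)$.

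(b) Let $B$ be a basic model. Then $\mathcal C_B$ is semisimple and indecomposable, with pointed dual. By faithfulness, each simple object of $\mathcal C_B$ is a quotient of $B\otimes B$. This is a sum of objects $B_\gamma$, and $\gamma:B\to B_\gamma$ is an isomorphism in $\mathcal C_B$. So each simple object occurs in $B$. It occurs once, because $B^H$ is commutative.

Conversely, let $B=\underline{\operatorname{End}}(\bigoplus X_i)$ be as in the statement. By (F6), $B$ is $H$-simple, $B^H=k^r$, and every simple $X\in\mathcal E(B)$ is invertible. The functor $-\otimes_BX$ permutes the simple objects of $\mathcal C_B$, so $X\cong B$ in $\mathcal C_B$.

Let $x\in X^H$ correspond to $1$. The rule $bx=x\varphi(b)$ defines an $H$-linear algebra endomorphism $\varphi$ of $B$. It is injective by $H$-simplicity, so $\varphi\in\Gamma$. Then $X\cong B_{\varphi^{-1}}$, and $B$ is a model. ∎

Proposition 3.2(b), Corollary 5.2 and Proposition 5.3 together prove (2)⇒(4) in Theorem A.

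## 6. Degrees and existence

Fix a basic model $B$. We use the following notation.

- $G$ is the finite group $\Gamma/\Gamma^\circ$.
- $(e_i)_{i\in I}$ are the primitive idempotents of $B^H$, and $r=|I|$.
- $z$ is a primitive central idempotent of $B$, $U$ is the corresponding simple module, and $U_i=e_iU$.

The group $G$ acts on $I$. It also acts on the primitive central idempotents of $B$, transitively by condition (1) of Proposition 5.1. Let $L$ be the stabilizer of $z$, let $F_i$ be the stabilizer of $i$, and put $P_i=L\cap F_i$.

The next lemma recovers, in our setting, the group factorization in Ostrik's description of fiber functors [O2].

**Lemma 6.1.** *We have $|G|=n$, and $L$ is transitive on $I$. All $U_i$ have the same dimension $w\geq1$, and $|P_i|=w^2$. Consequently*

$$\dim U=rw,\qquad |L|=rw^2,\qquad \dim B=nr\le n^2.$$

*Proof.* By (5.1) with $V=H$, each $B_g$, $g\in G$, occurs $\dim B$ times in $B\otimes H\otimes B$. Comparing dimensions gives $|G|=n$.

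Similarly, $\operatorname{Hom}_{\mathcal E(B)}(Be_i\otimes e_jB,B_\gamma)=e_iB^H\gamma(e_j)$. Therefore

$$Be_i\otimes e_jB\cong\bigoplus_{g\in G,\ gj=i}B_g.$$

The left side is nonzero, so $G$ is transitive on $I$.

Let $z'$ be any primitive central idempotent, with simple module $U'$. Take $j=i$, multiply by $z$ on the left and by $z'$ on the right, and compare dimensions. Since $\dim U=\dim U'$, we get

$$\dim(e_iU)\,\dim(e_iU')=\#\{g\in F_i: gz'=z\}.$$

For $z'=z$ this gives $(\dim U_i)^2=|P_i|>0$. In the same way $e_iU'\ne0$ for every $U'$. The formula then shows that $F_i$ is transitive on the primitive central idempotents. So $G=LF_i$, and $L$ is transitive on $I$. The remaining statements follow, using $\dim B=[G:L](\dim U)^2$. ∎

There are thus finitely many basic models up to isomorphism. Indeed, their dimensions are bounded, and each gives an open orbit as in the proof of Proposition 3.2.

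Let $\Gamma_z$ be the stabilizer of $z$ in $\Gamma$, and define

$$N=\{(\gamma,x)\in\Gamma_z\times GL(U):\ x(bu)=\gamma(b)x(u)\text{ for all }b\in B,\ u\in U\}.$$

This is the pullback of $GL(U)\to PGL(U)$ to $\Gamma_z$, so it is a central extension of $\Gamma_z$ by the scalars. The torus $T=(B^H)^\times=(k^\times)^I$ embeds in $N$ by $t\mapsto(\operatorname{Ad}t,t)$. We obtain the extension

$$1\to T\to N\to L\to1$$

of the introduction.

Write $N_S$ for the preimage of $S\le L$. A representation of $N_S$ has *weight* $\lambda$ if $T$ acts on it by the character $\lambda$. For $S$-invariant $\lambda$, these representations are the modules over a twisted group algebra of $S$, and $m(S,\lambda)$ is the greatest common divisor of their dimensions. Let $(\epsilon_i)$ be the standard basis of $\mathbb Z^I$.

**Lemma 6.2.** *Every representation of $N_{P_i}$ of weight $\epsilon_i$ has dimension divisible by $w$.*

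*Proof.* The group $N$ acts irreducibly on $U$. Otherwise the annihilator in $zB$ of a nonzero proper invariant subspace would be a nonzero proper $\Gamma_z$-stable left ideal of $zB$. The sum of its $\Gamma$-translates would contradict condition (1) of Proposition 5.1.

Since $U$ is induced from the representation $U_i$ of $N_{P_i}$, the latter is irreducible. So the relevant twisted group algebra of $P_i$ has dimension $w^2$ and has a simple module of dimension $w$. It is therefore $M_w(k)$. ∎

**Lemma 6.3.** *Let $\lambda\in\mathbb Z$.*

*(a) If the scalars act by $t\mapsto t^\lambda$ on a rational representation $Y$ of $GL_q$, then $q/\gcd(q,\lambda)$ divides $\dim Y$.*

*(b) Fix a prime $\ell$, with valuation $v$. There is such a representation $\Phi_\lambda(V)$, functorial for isomorphisms of $q$-dimensional spaces $V$, with $v(\dim\Phi_\lambda(V))=v(q/\gcd(q,\lambda))$.*

*Proof.* (a) The character $\det Y$ is a power of $\det$, so $q$ divides $\lambda\dim Y$.

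(b) Let $a=v(q)$, and write $\lambda=\mu+b\ell^a$ with $1\le\mu\le\ell^a$. Put

$$\Phi_\lambda(V)=\textstyle\bigwedge^\mu V\otimes\big(\bigwedge^{\ell^a}V\big)^{\otimes b},$$

using duals if $b<0$. For $1\le j\le\ell^a$ we have $\binom qj=\frac qj\binom{q-1}{j-1}$, and the last factor is prime to $\ell$ by Lucas's theorem. So the dimension has valuation $a-v(\mu)$, as required. ∎

### Proof of Theorem C(a)

By Proposition 3.2(b), Corollary 5.2 and Proposition 5.3, it remains to show that $B'=M_q(B)$ has a division form exactly when $(*)$ holds. Such a form has degree $qrw$, the dimension of each simple $B'$-module.

Define $\Gamma'$ and $N'$ from $B'$ and its simple module $k^q\otimes U$, in the same way as $\Gamma$ and $N$. Say that a finite-dimensional rational representation of $N'$ has *level one* if the scalars act on it by $t\mapsto t$.

*Step 1: reduction to $N'$.* Let $s$ be the number of simple factors of $B'$, so that $\dim B'=s(qrw)^2$. For a $(\Gamma',B')$-module $X$, the space $Z=\operatorname{Hom}_{B'}(X,k^q\otimes U)$ is a level one representation, and

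$$\dim X=s\cdot qrw\cdot\dim Z.$$

Conversely, let $Z$ have level one. Then $k^q\otimes U\otimes Z^*$ is a representation of $\Gamma'_z$ with a compatible $B'$-action. Inducing it to $\Gamma'$ gives a $(\Gamma',B')$-module of dimension $s\cdot qrw\cdot\dim Z$.

By Proposition 3.3, $B'$ has a division form if and only if $qrw$ divides the dimension of every level one representation. It suffices to test the irreducible ones.

*Step 2: Clifford theory.* Put $R=(B'^H)^\times=GL_q^I$. By Proposition 5.3(a), $R$ is the identity component of $N'$, and $N'=RN$ with $R\cap N=T$. Conjugation by $N$ permutes the factors of $R$ through the action of $L$ on $I$.

Let $Z$ be irreducible of level one, and choose an irreducible $R$-submodule $Y=\boxtimes_iY_i$. Let the scalars of the $i$-th factor act on $Y_i$ by $t^{\lambda_i}$. Then $\sum\lambda_i=1$. Let $S\le L$ be the stabilizer of the isomorphism class of $Y$; it fixes $\lambda$.

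Identify those $Y_i$ that are isomorphic. Then $N_S$ acts on $Y$, through $S$, by permuting tensor factors. This makes $W=\operatorname{Hom}_R(Y,Z)$ a representation of $N_S$ of weight $\lambda$. By Clifford's theorem $Z$ is induced from its isotypic component $Y\otimes W$, so

$$\dim Z=[L:S]\,\dim W\,\prod_i\dim Y_i. \tag{6.1}$$

By Lemma 6.3(a), condition $(*)$ implies that $qrw$ divides $\dim Z$.

Conversely, take $(S,\lambda)$ as in $(*)$ and a prime $\ell$, with valuation $v$. Put $Y_i=\Phi_{\lambda_i}(k^q)$, and choose $W$ of weight $\lambda$ with $v(\dim W)=v(m(S,\lambda))$. The group $R\rtimes N_S$ acts on $(\boxtimes_iY_i)\otimes W$. Both copies of $T$ act by $\lambda$, so the action descends to $RN_S$.

Inducing to $N'$ gives a level one representation whose dimension is given by (6.1). This dimension has the same $\ell$-adic valuation as the right side of $(*)$. Since $\ell$ is arbitrary, $(*)$ is also necessary. ∎

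### Proof of Theorem C(b)

Assume that $w$ divides $q$. Fix $(S,\lambda)$ as in $(*)$ and a prime $\ell$, with valuation $v$. Replacing $S$ by a Sylow $\ell$-subgroup preserves $v([L:S])$ and does not increase $v(m(S,\lambda))$. So we may assume that $S$ is an $\ell$-group.

Since $\sum\lambda_j=1$, there is an $S$-fixed $i\in I$ with $\ell\nmid\lambda_i$. In particular $S\le P_i$.

Let $W$ be a nonzero representation of $N_S$ of weight $\lambda$. The group $N_S$ permutes the spaces $U_j$, so it acts on $\bigotimes_{j\ne i}\Phi_{-\lambda_j}(U_j)$. The representation

$$W'=\operatorname{Ind}_{N_S}^{N_{P_i}}\Big(W\otimes\bigotimes_{j\ne i}\Phi_{-\lambda_j}(U_j)\Big)$$

has weight $\lambda_i\epsilon_i$.

Choose integers $a,b$ with $a\lambda_i+b=1$ and $\ell^{v(w)}\mid b$. Then $\Phi_a(W')\otimes\Phi_b(U_i)$ has weight $\epsilon_i$, so its dimension is divisible by $w$ by Lemma 6.2. By Lemma 6.3(b), this dimension has valuation at most $v(\dim W')$. Hence $v(\dim W')\ge v(w)$. As $W$ is arbitrary,

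$$v\Big([P_i:S]\,m(S,\lambda)\prod_{j\ne i}\frac{w}{\gcd(w,\lambda_j)}\Big)\ge v(w).$$

Now $w/\gcd(w,\lambda_j)$ divides $q/\gcd(q,\lambda_j)$. Also $[L:P_i]=r$ and $v(q/\gcd(q,\lambda_i))=v(q)$. So the right side of $(*)$ has valuation at least $v(qrw)$. ∎

### Proof of Theorem A

Statements (1) and (2) are equivalent by (F3), and (3) implies (2). We proved (2)⇒(4) in §5.

If $H$ is group-theoretical, it has a basic model $B$. Take $q=w[G:L]$. By Theorem C(a) and (b), $M_q(B)$ has a division form, and $H$ acts on it faithfully. Its degree is $qrw=[G:L]\,|L|=n$. ∎

### Proof of Theorem C(c)

By (F3) and part (a), $d=qrw$ for some basic model $B$ and some $q$. Since $|L|=rw^2$ divides $d^2$, it suffices to show that the dimension of each simple comodule divides $|L|$.

Realize a simple left comodule as a subspace $C\subseteq H$ with $\Delta(C)\subseteq H\otimes C$. Then $X=B\otimes C\subseteq B\#H$ is a $B$-bimodule, and $\Gamma$ acts on it compatibly through the first factor.

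By (5.2), a $\Gamma$-stable left submodule of $X$ has the form $B\otimes C'$. If it is also a right submodule, then $\sum(h_1\cdot b)\otimes h_2\in B\otimes C'$ for all $h\in C'$ and $b\in B$. By faithfulness, $C'$ is then a subcomodule. So $X$ has no nonzero proper $\Gamma$-stable sub-bimodule.

It follows that $\Gamma$ permutes transitively the nonzero components $z'Xz''$, where $z',z''$ run over the primitive central idempotents. Choose $z'$ with $zXz'\neq0$. Let $L'$ be its stabilizer in $G$, and $U'$ its simple module. Write $zXz'\cong U\otimes W\otimes U'^*$ as a bimodule.

The group $\Gamma_z\cap\Gamma_{z'}$ acts by conjugation on the algebra $\operatorname{End}(W)$ of bimodule endomorphisms. The resulting projective representation on $W$ is irreducible, since a nonzero proper invariant subspace would generate a nonzero proper $\Gamma$-stable sub-bimodule of $X$. For $t\in T$, the automorphism $\operatorname{Ad}t$ acts on $X$ by $x\mapsto txt^{-1}$, which commutes with bimodule endomorphisms. So $W$ is an irreducible projective representation of $L\cap L'$.

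The order of this group divides $n$, so it is invertible in $k$. By Schur's theorem, $\dim W$ divides $|L\cap L'|$. Computing $\dim zX$ in two ways gives $\dim C=[L:L\cap L']\dim W$, which divides $|L|$. ∎

## 7. Proof of Theorem D

We reduce modulo a prime, as in [CEW, EW2]. Let $A$ be a quantum torus or a quantum polynomial algebra, with relations $x_ix_j=q_{ij}x_jx_i$. Suppose $H$ acts inner faithfully on $A$. Since $A$ is an Ore domain, the action is faithful by Theorem B. Fix a basis of $H$ and the monomial basis of $A$. Faithfulness is witnessed by a nonzero $n\times n$ minor of matrix coefficients of the action.

By Proposition 5.1, Proposition 5.3 and Lemma 6.1, a semisimple Hopf algebra of dimension $n$ over an algebraically closed field is group-theoretical if and only if the following holds:

> There is an $H$-simple algebra $B$ of dimension at most $n^2$, with faithful action, and there are $\gamma_1,\dots,\gamma_{n^4}\in\Gamma(B)$ with $\bigcap_j\ker\theta_{\gamma_j}=0$.

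This is a first-order condition on the structure constants of $H$. By quantifier elimination it is equivalent, over all algebraically closed fields at once, to a Boolean combination of finitely many equations $f_\alpha=0$ with integer coefficients.

Choose a finitely generated subring $R\subseteq k$ containing:

- the $q_{ij}^{\pm1}$ and the structure constants of $H$;
- the coordinates of the normalized integrals of $H$ and $H^*$;
- the coefficients of the action of the basis of $H$ on the $x_i$, and on the $x_i^{-1}$ in the torus case;
- the inverses of the chosen minor and of all nonzero values $f_\alpha(H)$.

The action is then defined over $R$. Any maximal ideal of $R$ has finite residue field, and so gives a homomorphism $R\to\overline{\mathbb F}_p$ for some prime $p$.

The resulting Hopf algebra $\overline H$ is semisimple and cosemisimple by Maschke's theorem, and it acts faithfully on the reduction $\overline A$. The parameters of $\overline A$ are roots of unity, so $\overline A$ is a PI domain. By Theorem A, $\overline H$ is group-theoretical. The same $f_\alpha$ vanish at $H$ and at $\overline H$, so $H$ is group-theoretical. ∎

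## 8. Proof of Theorem E

Now let $H$ be any finite-dimensional Hopf algebra, and let $V$ be a finite-dimensional $H$-module with basis $x_1,\dots,x_s$. Put $x_0=1$. We show that the action on the free algebra $k\langle V\rangle$ extends to the free skew field $\mathcal F$. Taking $V=H$ then proves the theorem.

We use two standard facts.

- The ring $\mathcal F$ is the universal localization of $k\langle V\rangle$ at the full matrices. By linearization, it suffices to invert the full *linear* matrices [Co, §5.8 and Chapter 7].
- Let $X$ be a finite-dimensional vector space and $A_0,\dots,A_s\in\operatorname{End}(X)$. The matrix $\sum_{j=0}^sA_jx_j$ is full if and only if $\dim\sum_jA_jY\ge\dim Y$ for every subspace $Y\subseteq X$ [FR, Theorem 1].

We also use the usual Harder–Narasimhan argument. For a family $\mathcal A=(A_j)$, write $\mathcal AY=\sum A_jY$, and call $\dim Y-\dim\mathcal AY$ the *defect* of $Y$. The defect is supermodular, so there is a unique smallest subspace $Y_0$ of maximal defect $\delta$. By uniqueness, $Y_0$ is stable under every invertible operator commuting with $\mathcal A$, and hence under the whole commutant.

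Apply this to the family $(1\otimes A_j)$ on $k^n\otimes X$. Its smallest subspace of maximal defect has the form $k^n\otimes Y$. So that subspace is $k^n\otimes Y_0$, and its defect is $n\delta$.

The action corresponds to a coaction $\rho:k\langle V\rangle\to k\langle V\rangle\otimes H^*$. Write

$$\rho(x_j)=\sum_ix_i\otimes c_{ij},\qquad \Delta(c_{ij})=\sum_lc_{il}\otimes c_{lj},$$

with indices from $0$ to $s$. Let $A=\sum A_jx_j$ be a full $m\times m$ matrix, and put $X=k^m$. Let $H^*$ act on itself by left multiplication. Then $\rho(A)$ becomes the linear matrix $\sum A_i'x_i$, where

$$A_i'=\sum_jc_{ij}\otimes A_j\in\operatorname{End}(H^*\otimes X).$$

**Claim.** *This matrix is full.*

Let $Y\subseteq H^*\otimes X$ be the smallest subspace of maximal defect $\delta$ for $\mathcal A'=(A_i')$. Right multiplications by $H^*$ commute with $\mathcal A'$, so $Y$ and $\mathcal A'Y$ are right $H^*$-submodules.

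On $H^*\otimes H^*\otimes X$ consider the family $\mathcal A''$ given by

$$A_i''=\sum_j\Delta(c_{ij})\otimes A_j=\sum_lc_{il}\otimes A'_l. \tag{8.1}$$

The linear automorphism $\Psi(a\otimes b\otimes x)=\sum b_1a\otimes b_2\otimes x$ satisfies $A_i''\Psi=\Psi(1\otimes A_i')$. So the maximal defect of $\mathcal A''$ is $n\delta$, and the smallest subspace attaining it is $\Psi(H^*\otimes Y)$.

By (8.1), $\mathcal A''(H^*\otimes Y)\subseteq H^*\otimes\mathcal A'Y$. So $H^*\otimes Y$ also attains the maximal defect, and it must contain $\Psi(H^*\otimes Y)$. In particular $(\Delta\otimes1)Y\subseteq H^*\otimes Y$, so $Y$ is a left subcomodule. By (8.1), $\mathcal A'Y$ is one too.

The fundamental theorem of Hopf modules now gives $Y=H^*\otimes X_1$ and $\mathcal A'Y=H^*\otimes X_2$ for subspaces $X_1,X_2\subseteq X$. For $x\in X_1$, applying $\varepsilon\otimes1$ to $A_i'(1\otimes x)$ shows that $A_ix\in X_2$. Since $A$ is full, $\dim X_2\ge\dim X_1$. Hence $\delta\le0$, which proves the claim.

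Thus $\rho(A)$ is invertible in $M_{mn}(\mathcal F)$. It is then a non-zero-divisor in the Artinian subring $M_m(\mathcal F\otimes H^*)$, and so a unit of that subring. Therefore $\rho$ extends to a homomorphism $\mathcal F\to\mathcal F\otimes H^*$. The coaction axioms persist, because a homomorphism out of $\mathcal F$ is determined by its restriction to $k\langle V\rangle$. ∎
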